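\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{algo}{Algorithm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fold}{\mathrm{Fold}}
\newcommand{\zin}{\zeta_{\mathrm{in}}}
\newcommand{\zout}{\zeta_{\mathrm{out}}}

\begin{document}
\title{A deterministic Pauli decomposition algorithm\\ with almost optimal query complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spencer, Bharti, and Gorshkov gave a randomized algorithm that decomposes a
$2^n\times2^n$ matrix with $k$ Pauli terms from
$O(nk^2\log(k/\delta)+k^3\log^2(k/\delta))$ row queries, with failure
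probability $\delta$. We give a deterministic algorithm that reads one explicit
set of $(nk)^{1+o(1)}$ rows and runs in polynomial time. It needs no sparsity
promise: for every matrix and any fixed $\varepsilon>0$, it returns $k$ terms whose
$\ell_1$ coefficient error is within a factor $1+\varepsilon$ of the best possible.
For diagonal matrices, this improves the sample count, runtime, and approximation
factor of the deterministic sparse Walsh--Hadamard transform of Cheraghchi and
Indyk. We also determine the randomized query complexity of exact decomposition.
For $2\le k\le2^n$ and $2^{-n}\le\delta\le1/3$, it is
$\Theta(\min\{2^n,\,k\log(2^{n+1}/(k\delta))\})$. In particular, deterministic
algorithms need $\Omega(\min\{2^n,nk\})$ rows, so our query count is optimal up to
a subpolynomial factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Many quantum algorithms take a matrix as a weighted list of Pauli strings.
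Variational eigensolvers measure the strings in the list~\cite{vqe}, and methods
based on linear combinations of unitaries have a cost governed by the sum of the
moduli of the weights~\cite{lcu}. When the matrix comes from a classical source,
the list must first be computed. General-purpose algorithms use Walsh--Hadamard
transforms of length $N=2^n$~\cite{georges,khellat}, so they take exponential time
even when the list is short.

Spencer, Bharti, and Gorshkov~\cite{sbg} showed that polynomial time suffices if
the matrix has only $k=\mathrm{poly}(n)$ Pauli terms and its rows can be queried.
Their algorithm is randomized, can return a wrong answer without warning, and has
runtime $O(n^2k^2\log(k/\delta)+nk^3\log^2(k/\delta))$. They asked for tighter
upper bounds, for matching lower bounds, and for a treatment of approximately
sparse matrices.

The diagonal case of this problem is the sparse Walsh--Hadamard transform, for
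which more is known; see Table~\ref{tab:comparison}. With randomness,
$O(k\log(N/k))$ samples suffice for random supports~\cite{shv}, and $O(nk)$ suffice
for arbitrary supports at constant failure probability~\cite{azkk}. Robust
randomized versions lose only logarithmic factors~\cite{azkk,cl}. A random set of
$O(nk\log k)$ samples even works for all sparse inputs at once~\cite{bik}, but that
result gives no explicit set, and its decoder optimizes over $N$ variables. The
deterministic bound with the best dependence on $k$ that we know is due to
Cheraghchi and Indyk~\cite{ci}: $k^{1+a}n^{2/a+O(1)}$ samples and time, for any
fixed $a>0$. When $k=\mathrm{poly}(n)$, this exceeds $nk$ by a power of $n$ for every
choice of $a$.

\begin{table}[t]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Algorithm} & \textbf{Queries} & \textbf{Failure} & \textbf{Non-sparse input}\\
\hline
Spencer et al.~\cite{sbg} & $O(nk^2\log\frac k\delta+k^3\log^2\frac k\delta)$ & $\delta$ & no guarantee\\
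Amrollahi et al.$^*$~\cite{azkk} & $O(nk)$ & constant & no guarantee\\
Amrollahi et al.$^*$~\cite{azkk} & $O(nk\log^2n)$ & constant & $\ell_2$ guarantee\\
Cheraghchi--Lyu$^*$~\cite{cl} & $O(nk\log k)$ & constant & $\ell_2$ guarantee\\
Cheraghchi--Indyk$^*$~\cite{ci} & $k^{1+a}n^{2/a+O(1)}$ & none & $\ell_1$, constant factor\\
\hline
Theorem~\ref{thm:det} & $nk\,2^{O((\log\log nk)^3)}$ & none & $\ell_1$, factor $1+\varepsilon$\\
Theorem~\ref{thm:rand} & $O(k\log\frac{2N}{k\delta})$ & $\delta$ & no guarantee\\
\hline
\end{tabular}
\caption{Query complexity of polynomial-time algorithms, for fixed $\varepsilon$.
Starred results concern a single transform, which is the case of a diagonal matrix.}
\label{tab:comparison}
\end{table}

In this paper, we give a deterministic, nonadaptive algorithm that reads
$(nk)^{1+o(1)}$ rows and finds a nearly best $k$-term approximation of any matrix.
It needs no bound on the range of the coefficients. We also prove matching upper
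and lower bounds for randomized exact decomposition. These results address all
three questions of Ref.~\cite{sbg}.

The deterministic algorithm folds the spectrum twice. About $n$ linear maps give
each $n$-bit label a collection of names of polylogarithmic length. A second family
of maps, affordable only because the names are short, hashes them into about $k$
bins. Reading all $n$ bits of a label in each fold would cost another factor of
$n$. Instead, we recover pairs of names and join them along the edges of a
hypercube. An analysis in truncated norms shows that $O(\log k)$ refinement rounds
suffice, however unequal the coefficients are.

Several ingredients come from earlier work. The splitting of a matrix by $X$-part
is used in Refs.~\cite{georges,sbg}, and sampling through linear lossless
condensers is the idea of Ref.~\cite{ci}. Our first family of maps is due to
Guruswami, Umans, and Vadhan~\cite{guv}. The second adapts Trevisan's
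extractor~\cite{trevisan} with the weak designs and repeated extraction of Raz,
Reingold, and Vadhan~\cite{rrv}; see also Ref.~\cite{tuz}. For unrestricted linear
measurements, extractors were used by Indyk~\cite{indyk}, iterated medians with
thresholding by Berinde, Indyk, and Ru\v{z}i\'c~\cite{bir}, and the linking of short
names along a graph in Refs.~\cite{glps,lnnt}. Our contributions are an explicit
scheme that works with row queries and is almost linear in both $n$ and $k$, its
error analysis, and the tight randomized bound.

Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:algorithm} presents the
deterministic algorithm, Section~\ref{sec:rand} treats randomized algorithms and
lower bounds, and Section~\ref{sec:discussion} discusses limitations. The proofs
are in Appendices~\ref{app:correct}--\ref{app:overall}.

\section{Preliminaries}\label{sec:prelims}

Logarithms are in base two, $N=2^n$, and bit strings are added over $\F_2$. The
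$j$th unit vector is $e_j$.

\subsection{The Pauli basis}

For $x,z\in\F_2^n$, let
$P(x,z)=(-i)^{|x\wedge z|}\bigotimes_jZ^{z_j}X^{x_j}$, where $|x\wedge z|$ counts
the positions at which both strings equal one. Every $M\in\CC^{N\times N}$ has a
unique expansion $M=\sum_{x,z}\alpha_{x,z}P(x,z)$. Row $v$ of $P(x,z)$ has one
nonzero entry, which lies in column $v+x$ and equals
$(-i)^{|x\wedge z|}(-1)^{z\cdot v}$. Hence
\begin{equation}\label{eq:slice}
 M_{v,v+x}=\sum_z\beta_x(z)(-1)^{z\cdot v},
 \qquad \beta_x(z):=(-i)^{|x\wedge z|}\alpha_{x,z}.
\end{equation}
We call $\beta_x$ the \emph{slice} with $X$-part $x$. The vectors $\alpha$ and
$\beta$ differ only by known phases, so we work with $\beta$. Let $\sigma_k(\alpha)$
be the sum of the moduli of all but the $k$ largest coefficients. This is the least
$\ell_1$ error of any $k$-term approximation.

\subsection{Walsh--Hadamard analysis}

For $\rho:\F_2^n\to\CC$, a linear map $R:\F_2^n\to\F_2^d$, and a shift
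$w\in\F_2^n$, define the \emph{fold}
\[
 \Fold(\rho;R,w)(b):=\sum_{z:\,Rz=b}\rho(z)(-1)^{z\cdot w},
 \qquad R_*\rho:=\Fold(\rho;R,0).
\]
The strings $b\in\F_2^d$ are called \emph{bins}. Orthogonality of characters and
Eq.~\eqref{eq:slice} give
\begin{equation}\label{eq:fold}
 \Fold(\beta_x;R,w)(b)=2^{-d}\sum_{t\in\F_2^d}(-1)^{b\cdot t}
 M_{R^{\top}t+w,\;R^{\top}t+w+x}.
\end{equation}
The rows on the right do not depend on $x$. Thus $2^d$ rows determine this fold for
all slices at once. Folds also compose: for linear maps $g$ and $h$,
\begin{equation}\label{eq:compose}
 \Fold(h_*\rho;g,w)=\Fold(\rho;gh,h^{\top}w).
\end{equation}

We measure errors in truncated norms. For $\tau>0$, put
\[
 |c|_\tau:=\min\{|c|,\tau\},\qquad
 \|\rho\|_\tau:=\sum_z|\rho(z)|_\tau,\qquad
 \|\rho\|_{\tau,s}:=\max_{|S|\le s}\sum_{z\in S}|\rho(z)|_\tau .
\]
The symbol $\|\cdot\|_1$ always denotes the ordinary $\ell_1$ norm. Since
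$|\cdot|_\tau$ is subadditive, $\|R_*\rho\|_\tau\le\|\rho\|_\tau$.

\begin{definition}[Estimator]\label{def:estimator}
An \emph{$(s,\gamma)$-estimator} consists of a list of pairs $(R,w)$ and a
deterministic decoder. The corresponding folds of $\rho$ form its \emph{sketch}.
Given the sketch of any $\rho$, the decoder lists the nonzero entries of a vector
$\tilde\rho$ such that
\[
 \|\tilde\rho-\rho\|_{\tau,s}\le\gamma\|\rho\|_\tau\qquad\text{for every }\tau>0 .
\]
\end{definition}

The parameter $\tau$ occurs only in the analysis. The \emph{median} of a list of
complex numbers is taken separately in the real and imaginary parts.

\subsection{Lossless families of linear maps}

\begin{definition}[Lossless family]
A finite list of linear maps with a common domain and target is
\emph{$(K,\zeta)$-lossless} if $\E_h|h(A)|\ge(1-\zeta)|A|$ for every set $A$ with
$|A|\le K$, where $h$ is uniform in the list.
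\end{definition}

We use two families. The first has few maps but many bins. It is the case $h=2$ of
Theorem~3.3 in Ref.~\cite{guv}.

\begin{fact}[Guruswami--Umans--Vadhan]\label{fact:guv}
Let $E\in\F_q[Y]$ be irreducible of degree $\bar n$. For $y\in\F_q$ and a polynomial
$p\in\F_q[Y]$ of degree less than $\bar n$, put
\[
 h_y(p):=\big((p^{2^i}\bmod E)(y)\big)_{0\le i<m}\in\F_q^m .
\]
Every set $A$ of at most $2^m$ such polynomials satisfies
$\sum_y|h_y(A)|\ge(q-(\bar n-1)m)|A|$.
\end{fact}

We identify a bit string $z$ with the polynomial $z(Y)=\sum_jz_jY^{j-1}$. When $q$
is a power of two, $h_y$ is $\F_2$-linear in $z$. The second family has few bins,
but its size is quasipolynomial in the input length. We construct it in
Appendix~\ref{app:correct}.

\begin{lemma}[Lossless family with few bins]\label{lem:family}
Let $\nu\ge4$, $1\le K\le2^\nu$, and $0<\zeta\le1/4$. In deterministic time
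$2^{O(\log^3(\nu/\zeta))}$, one can list a $(K,\zeta)$-lossless family of
$2^{O(\log^3(\nu/\zeta))}$ linear maps on $\F_2^\nu$ with at most
$K(\nu/\zeta)^{O(1)}$ bins.
\end{lemma}

\section{Pauli decomposition algorithm}\label{sec:algorithm}

\begin{problem}[Sparse Pauli approximation]\label{prob:main}
Given $1\le k\le4^n$, $0<\varepsilon\le1$, and access to an arbitrary
$M=\sum\alpha_{x,z}P(x,z)$, find a vector $\hat\alpha$ with at most $k$ nonzero
entries such that $\|\alpha-\hat\alpha\|_1\le(1+\varepsilon)\sigma_k(\alpha)$.
\end{problem}

Pauli strings are unitary, so the error in operator norm obeys the same bound. If
$M$ has at most $k$ terms, then $\sigma_k(\alpha)=0$, and we recover the exact
problem of Ref.~\cite{sbg}. We use the access model of that paper.

\begin{definition}[Row query model]
A query at $v\in\F_2^n$ returns the positions and values of the nonzero entries in
row $v$. Arithmetic on complex numbers and comparisons of real numbers are exact
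and have unit cost. An operation on $n$-bit strings costs $O(n)$.
\end{definition}

Let $\mathcal X$ be the set of strings $u+v$ over all returned entries $M_{v,u}$. It
has at most $k$ elements if $M$ has at most $k$ terms, and it is never larger than
the number of returned entries. Put $\Lambda:=\varepsilon^{-1}\log(4nk)$. Throughout,
$W$ denotes a quantity bounded by
\[
 W=2^{O(\log^3\Lambda)},
\]
where the absolute constant may change between occurrences. For fixed $\varepsilon$,
we have $W=(nk)^{o(1)}$.

\begin{theorem}[Deterministic Pauli decomposition]\label{thm:det}
A deterministic algorithm solves Problem~\ref{prob:main} for every $M$ by querying
at most $nkW$ rows, which depend only on $n$, $k$, and $\varepsilon$. Its runtime,
including the construction of the row set, is $(1+|\mathcal X|)\,n^2kW$. In
particular, every matrix with at most $k$ Pauli terms is decomposed exactly from
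$(nk)^{1+o(1)}$ rows in time $(nk)^{2+o(1)}$.
\end{theorem}

\begin{corollary}\label{cor:main}
\emph{(i)} For every $f:\F_2^n\to\CC$, a $k$-sparse approximation of its Walsh
spectrum, with $\ell_1$ error within a factor $1+\varepsilon$ of optimal, can be
computed deterministically from $nkW$ nonadaptive samples in time $n^2kW$.

\emph{(ii)} If each $X$-part of $M$ is known to carry at most $p$ Pauli strings,
then $(np)^{1+o(1)}$ explicit rows suffice to decompose $M$ exactly, whatever its
total number of terms.
\end{corollary}

We now fix the parameters. Put $s=2k$, $\gamma=\varepsilon/8$, and
$m=\lceil\log3s\rceil$. Let $\bar n$ be the least power of three that is at least
$\max\{n,3\}$. Let $r$ be the least positive even integer with
$q:=2^r\ge80r\bar nm/\gamma$. Set
\begin{equation}\label{eq:parameters}
 \zout=\frac{\gamma}{80r},\qquad \zin=\frac{\zout}{80r},\qquad \nu=2mr .
\end{equation}
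If $\xi$ generates $\F_q^\times$, then $E=Y^{\bar n}-\xi$ is irreducible, because
$3$ divides $q-1$~\cite[Thm.~3.75]{ln}. By Fact~\ref{fact:guv}, the maps
$(h_y)_{y\in\F_q}$ form a $(3s,\zout)$-lossless family on $\F_2^n$. We call $h_yz$
the \emph{name} of $z$ at $y$. Let $\mathcal G$ be the $(6s,\zin)$-lossless family on
$\F_2^\nu$ from Lemma~\ref{lem:family}.

The next two subsections build an $(s,\gamma)$-estimator from these families. The
main algorithm applies it repeatedly to the same queried data.

\begin{algo}[Deterministic Pauli decomposition]\label{alg:main}\leavevmode
\begin{enumerate}
\item Query the rows needed for the sketch in Eq.~\eqref{eq:sketch} below. Compute
the sketch of $\beta_x$ for each $x\in\mathcal X$, and set $\hat\beta=0$.
\item Repeat $I=\lceil\log k\rceil+2$ times:
 \begin{enumerate}
 \item For each $x\in\mathcal X$, form the sketch of $\rho_x=\beta_x-\hat\beta_x$ by
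 linearity. Run Algorithm~\ref{alg:outer} on it to obtain $\tilde\rho_x$.
 \item Replace $\hat\beta$ by the $k$ entries of $\hat\beta+\tilde\rho$ with the
 largest moduli, chosen over all slices together.
 \end{enumerate}
\item Return $\hat\alpha_{x,z}=i^{|x\wedge z|}\hat\beta_x(z)$.
\end{enumerate}
\end{algo}

\subsection{Decoding short labels}

On $\F_2^\nu$, we can afford one shift for every bit. The sketch of
$\rho:\F_2^\nu\to\CC$ consists of $F_g=g_*\rho$ and
$F_{g,j}=\Fold(\rho;g,e_j)$, for $g\in\mathcal G$ and $1\le j\le\nu$. If one label
dominates its bin, these values reveal the label.

\begin{algo}[Short-label decoder]\label{alg:inner}\leavevmode
\begin{enumerate}
\item For each $g\in\mathcal G$ and each bin $b$, form a candidate $z$. Set $z_j=0$
if $|F_g(b)+F_{g,j}(b)|\ge|F_g(b)-F_{g,j}(b)|$, and $z_j=1$ otherwise.
\item For each candidate $z$, let $\tilde\rho(z)$ be the median of $F_g(gz)$ over
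$g\in\mathcal G$. Set all other entries to zero.
\end{enumerate}
\end{algo}

\subsection{Decoding long labels}

Identify $\F_q$ with the hypercube $\{0,1\}^r$. Write $y\sim y'$ for neighboring
vertices, and let $y^+$ be $y$ with its first bit flipped. For each ordered pair
$y\sim y'$, the map $h_{y,y'}:=(h_y,h_{y'})$ takes values in $\F_2^\nu$. The sketch
of $\rho:\F_2^n\to\CC$ consists of the folds with parameters
\begin{equation}\label{eq:sketch}
 \big(g\,h_{y,y'},\;h_{y,y'}^{\top}w\big),\qquad
 y\sim y',\quad g\in\mathcal G,\quad w\in\{0,e_1,\dots,e_\nu\}.
\end{equation}
By Eq.~\eqref{eq:compose}, these are the short-label sketches of the vectors
$\rho_{y,y'}:=(h_{y,y'})_*\rho$.

If $z$ dominates the labels that share its name at $y$, then $\rho_{y,y'}$ reveals
its name at $y'$. We can therefore follow $z$ through the hypercube. The first
$\F_q$-symbol of $h_yz$ is $z(y)$, so the names that we collect contain a
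Reed--Solomon encoding of $z$.

\begin{algo}[Long-label decoder]\label{alg:outer}\leavevmode
\begin{enumerate}
\item For each $y\sim y'$, compute $\tilde\rho_{y,y'}$ with
Algorithm~\ref{alg:inner}. Let $\mathrm{next}_{y,y'}(a)$ be the lexicographically
first $a'$ that maximizes $|\tilde\rho_{y,y'}(a,a')|$.
\item For each vertex $o$, and each name $a_o$ such that
$\tilde\rho_{o,y'}(a_o,a')\ne0$ for some $y'\sim o$ and some $a'$:
 \begin{enumerate}
 \item Reach every vertex $y$ from $o$ by flipping the differing bits from left to
 right. Starting from $a_o$, apply $\mathrm{next}$ along this path to get a name
 $a_y$.
 \item Find the polynomial of degree less than $\bar n$, if one exists, whose value
 at $y$ is the first symbol of $a_y$ for more than $3q/4$ values of $y$. If it
 represents a string $z\in\F_2^n$, make $z$ a candidate.
 \end{enumerate}
\item For each candidate $z$, let $\tilde\rho(z)$ be the median of
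$\tilde\rho_{y,y^+}(h_{y,y^+}z)$ over $y\in\F_q$. Set all other entries to zero.
\end{enumerate}
\end{algo}

\section{Randomized algorithms and lower bounds}\label{sec:rand}

Under the exact sparsity promise, the randomized query complexity can be
determined up to a constant factor. Query counts are worst-case.

\begin{theorem}[Randomized query complexity]\label{thm:rand}
Let $2\le k\le N$ and $0<\delta\le1/3$, and consider matrices with at most $k$ Pauli
terms. Put
\[
 Q^\star:=\min\Big\{N,\;k\log\frac{2N}{k\delta}\Big\}.
\]
\begin{enumerate}
\item[(i)] An adaptive algorithm finds the decomposition with probability at least
$1-\delta$, using $O(Q^\star)$ row queries and $O(nkQ^\star)$ time.
\item[(ii)] If $\delta\ge2^{-n}$, every algorithm with this success probability
needs at least $Q^\star/46$ row queries. This holds for adaptive algorithms with
unlimited computation, even on diagonal matrices with entries in $\{0,1\}$.
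\end{enumerate}
In particular, deterministic algorithms need $\Omega(\min\{N,nk\})$ row queries.
\end{theorem}

The runtime in (i) is $O(n^2k^2+nk^2\log(1/\delta))$, so both bounds of
Ref.~\cite{sbg} are improved. The algorithm is a variant of hashing and
peeling~\cite{shv,azkk}. It tests several folds cheaply and pays for shifts only on
the best one, which makes the cost of small $\delta$ additive.

\begin{algo}[Randomized Pauli decomposition]\label{alg:rand}
If $Q^\star=N$, read all rows and transform each slice. Otherwise, set
$\hat\beta=0$. For $j=0,\dots,\lfloor\log k\rfloor$, put $\kappa=k/2^j$ and
$d=\min\{n,\lceil\log16\kappa\rceil\}$, and do the following with
$\rho=\beta-\hat\beta$.
\begin{enumerate}
\item Draw $T_j=\lceil\log(2^{j+1}/\delta)\rceil$ independent matrices
$R=(I_d\mid A)$, with $A\in\F_2^{d\times(n-d)}$ uniform. Keep the one with the most
pairs $(x,b)$ such that $(R_*\rho_x)(b)\ne0$. If there are more than $\kappa$ such
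pairs, return \texttt{Fail}.
\item For the chosen $R$, compute the folds of $\rho$ with shifts
$e_{d+1},\dots,e_n$.
\item For each pair $(x,b)$ from step~1 and each $l>d$, set $z_l=0$ if the shift
$e_l$ leaves the value of the bin unchanged, and $z_l=1$ otherwise. Find the other
bits from $Rz=b$, and add $(R_*\rho_x)(b)$ to $\hat\beta_x(z)$.
\end{enumerate}
After the last round, return $\hat\alpha_{x,z}=i^{|x\wedge z|}\hat\beta_x(z)$.
\end{algo}

Part (ii) does not follow from the length of the output, since one row can contain
$k$ complex numbers. Our hard instances are indicators of affine subspaces. Haviv
and Regev~\cite{hr} used subspace indicators to prove an $\Omega(k\log(N/k))$ bound
for uniformly random samples. Our argument allows adaptive queries and also gives
the dependence on $\delta$.

\section{Discussion}\label{sec:discussion}

Almost optimal Pauli decomposition requires neither randomness, adaptivity, nor
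exact sparsity. One list of rows works for all matrices, including those chosen
after the list is published. The error guarantee is in the $\ell_1$ norm of the
coefficients, which is the natural norm for linear combinations of unitaries.

The results are asymptotic and assume exact arithmetic, and we report no numerical
experiments. The constant in the exponent of $W$ is large, so
Algorithm~\ref{alg:rand} is the natural choice for an implementation. The
deterministic query bound is smaller than the randomized bound of Ref.~\cite{sbg}
once $k$ exceeds a subpolynomial function of $n$. Theorem~\ref{thm:rand} needs no
such condition.

Two gaps remain. The superpolylogarithmic part of $W$ comes only from the family
in Lemma~\ref{lem:family}. An explicit family with $(\nu/\zeta)^{O(1)}$ maps and the
same number of bins would give $nk\,\mathrm{polylog}(nk)$ queries. We also do not
know whether $O(nk)$ rows suffice for a deterministic algorithm, even a
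non-explicit one.

\appendix

\section{Correctness and error analysis}\label{app:correct}

\subsection{The lossless family}

The following proof uses the reconstruction argument of
Refs.~\cite{trevisan,rrv}. We give it in full because we need one linear family
that works for all set sizes up to $K$.

\begin{proof}[Proof of Lemma~\ref{lem:family}]
Set
\[
 J=\lceil\log\nu\rceil,\quad \theta=\frac{\zeta}{4J\nu},\quad L=\frac2{\theta^3},
 \quad \lambda=\Big\lceil\log\frac{64L\nu}{\zeta}\Big\rceil,\quad \ell=2\lambda .
\]

\emph{Step 1: linear forms.} Identify $\F_{2^\lambda}$ with $\F_2^\lambda$. For
$a=(a',a'')\in\{0,1\}^\ell$, let $\phi_a(z)$ be the binary inner product of $a''$
and $z(a')$. This is linear in $z\in\F_2^\nu$. For $z\ne z'$,
\[
 \E_a(-1)^{\phi_a(z)+\phi_a(z')}=\Pr_{a'}[z(a')=z'(a')]\le\nu2^{-\lambda}\le\theta^2/2 .
\]
Suppose that $\psi:\{0,1\}^\ell\to[-1,1]$ satisfies
$\E_a\psi(a)(-1)^{\phi_a(z)}\ge\theta$ for $P$ strings $z$. Summing over them and
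applying Cauchy--Schwarz gives $P^2\theta^2\le P+P^2\theta^2/2$. Hence
\begin{equation}\label{eq:johnson}
 P\le2/\theta^2 .
\end{equation}

\emph{Step 2: a design.} Split $2\ell^2$ positions into $\ell$ groups of size
$2\ell$. A transversal is a set with one position in each group. We choose
transversals $S_1,\dots,S_\nu$ such that
\begin{equation}\label{eq:design}
 \sum_{j<i}2^{|S_i\cap S_j|}\le2(i-1)\qquad\text{for all }i .
\end{equation}
Given the earlier sets, a random $S_i$ makes each summand have mean
$(1+1/(2\ell))^\ell<2$. A search through the $(2\ell)^\ell$ transversals therefore
finds a suitable $S_i$. For a seed $\omega\in\{0,1\}^{2\ell^2}$, define the linear
forms $O_i(z):=\phi_{\omega|S_i}(z)$.

\emph{Step 3: near uniformity.} Let $b\le\nu$, let $|A|\ge4^bL$, and let $z\in A$
and $\omega$ be independent and uniform. We claim that $(\omega,O_1,\dots,O_b)$ is
within total variation distance $b\theta$ of uniform.

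Take $i\le b$ and a function $\psi(\omega,O_1,\dots,O_{i-1})$ with values in
$[-1,1]$. Fix $\omega$ outside $S_i$ and write $a=\omega|S_i$. For fixed $z$, the
bit $O_j$ depends on only $|S_i\cap S_j|$ bits of $a$. By Eq.~\eqref{eq:design}, as
$z$ varies, the map $a\mapsto\psi(\omega,O_1,\dots,O_{i-1})$ ranges over at most
$4^{i-1}$ functions. By Eq.~\eqref{eq:johnson}, at most
$4^{i-1}\cdot2/\theta^2\le\theta|A|$ strings $z$ have
$\E_a[\psi\,(-1)^{O_i}]\ge\theta$. Averaging gives $\E[\psi\,(-1)^{O_i}]\le2\theta$.

Since $\psi$ was arbitrary, replacing $O_i$ by a fresh uniform bit changes the law
of $(\omega,O_1,\dots,O_i)$ by at most $\theta$. Doing so for $i=b,\dots,1$ proves
the claim.

Call a bin of $(O_1,\dots,O_b)$ crowded if it contains more than $2|A|/2^b$ elements
of $A$. If $z$ lands in a crowded bin with probability $p$, then a uniform bin is
crowded with probability at most $p/2$. The claim gives $p\le2\nu\theta$.

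\emph{Step 4: one round.} Suppose that $|A|\le16L\,2^c$ with $0\le c\le\nu$. Fold
with the first $\lfloor c/2\rfloor+2\le\nu$ forms. Then, except with probability
$2\nu\theta$, the bin of $z$ contains at most $16L\,2^{c/2}$ elements of $A$.

This is clear if $|A|<L$. Otherwise, apply Step~3 with
$b=\lfloor\frac12\log(|A|/L)\rfloor\le\lfloor c/2\rfloor+2$. A bin that is not
crowded has at most $2|A|/2^b\le4\sqrt{L|A|}\le16L\,2^{c/2}$ elements, and the
remaining forms only subdivide bins.

\emph{Step 5: the family.} Concatenate $J$ rounds with independent seeds, using
$c=2^{-j}\log K$ in round $j=0,\dots,J-1$. Then append $z(a')$ for an independent
$a'\in\F_{2^\lambda}$. The family consists of these maps over all choices of the
seeds and of $a'$.

Let $1\le|A|\le K$ and let $z\in A$ be uniform. Conditioned on the earlier seeds and
outputs, $z$ is uniform among the elements of $A$ in its current bin, so Step~4
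applies in each round. Except with probability $2J\nu\theta=\zeta/2$, the bin of $z$
has at most $32L$ elements after $J$ rounds. The last symbol separates $z$ from the
others, except with probability $32L\nu2^{-\lambda}\le\zeta/2$. Thus $z$ is alone in
its bin with probability at least $1-\zeta$, and the family is $(K,\zeta)$-lossless.

Each map has at most $\log K+2J+\lambda$ output bits, and there are
$2^{2J\ell^2+\lambda}$ maps. Since $J$ and $\ell$ are $O(\log(\nu/\zeta))$, the size
and time bounds follow.
\end{proof}

\subsection{The two decoders}

Fix $\tau>0$ and a vector $\rho$. For a map $h$, define the collision noise at $z$ by
\[
 C_h(z):=\sum_{z'\ne z:\;hz'=hz}|\rho(z')|_\tau .
\]
The next lemma says that a small set of labels cannot all suffer large noise often.
It extends the estimate behind Ref.~\cite{bir} to general quantiles and to an
additional error $D_h$ in each bin.

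\begin{lemma}[Collision noise]\label{lem:noise}
Let $h$ be uniform in a $(3s,\zeta)$-lossless family, and let $\eta\ge2\zeta$. For
each $h$, let $D_h$ be a nonnegative function on bins whose sum over any set of at
most $2s$ bins is at most $\zeta\|\rho\|_\tau$. Suppose that $\mu\ge0$ satisfies
\[
 \Pr_h\big[C_h(z)+D_h(hz)\ge\mu(z)\big]\ge\eta\qquad\text{for every }z .
\]
Then $\sum_{z\in S}\mu(z)\le10(\zeta/\eta)\|\rho\|_\tau$ whenever $|S|\le s$.
\end{lemma}

\begin{proof}
Let $T_0$ index the $s$ largest entries of $\rho$, or all entries if there are
fewer. Put $U=S\cup T_0$ and $\mu(U)=\sum_{z\in U}\mu(z)$. Order $U$ by decreasing
$w(z):=\mu(z)+|\rho(z)|_\tau$. Call $z\in U$ \emph{late} if an earlier element of $U$
shares its bin, and let $p(z)$ be the probability of this event. By losslessness,
the sum of $p$ over the first $j$ elements is at most $\zeta j$. Summation by parts
gives
\begin{equation}\label{eq:abel}
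 \sum_{z\in U}w(z)p(z)\le\zeta\sum_{z\in U}w(z)\le\zeta\mu(U)+\zeta\|\rho\|_\tau .
\end{equation}

Sort the labels outside $U$ by decreasing $|\rho(z)|$, and cut them into blocks
$T_1,T_2,\dots$ of size $s$, the last possibly smaller. At most
$|U\cup T_i|-|h(U\cup T_i)|$ elements of $T_i$ land in $h(U)$, and this number has
mean at most $3s\zeta$. Each $z\in T_i$ satisfies
$|\rho(z)|_\tau\le s^{-1}\sum_{z'\in T_{i-1}}|\rho(z')|_\tau$. Summing over the
blocks gives
\begin{equation}\label{eq:tail}
 \sum_{z\notin U}|\rho(z)|_\tau\Pr_h[hz\in h(U)]\le3\zeta\|\rho\|_\tau .
\end{equation}

The elements of $U$ that are not late occupy distinct bins. Their collision noise
comes from late elements and from labels outside $U$, each counted at most once.
Therefore
\begin{align*}
 \sum_{z\in U}\mu(z)(\eta-p(z))
 &\le\E_h\sum_{z\in U\text{ not late}}\big(C_h(z)+D_h(hz)\big)\\
 &\le\sum_{z\in U}|\rho(z)|_\tau\,p(z)+3\zeta\|\rho\|_\tau+\zeta\|\rho\|_\tau ,
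\end{align*}
where we used Eq.~\eqref{eq:tail} and $|U|\le2s$. With Eq.~\eqref{eq:abel}, this gives
$(\eta-\zeta)\mu(U)\le5\zeta\|\rho\|_\tau$. Finally, $\eta-\zeta\ge\eta/2$.
\end{proof}

We also need a property of medians. If $\tilde c$ is the median of a list $(c_i)$
and $c\in\CC$, then
\begin{equation}\label{eq:median}
 |c_i-c|_\tau\ge\tfrac12|\tilde c-c|_\tau\qquad\text{for at least half of the indices }i .
\end{equation}
Indeed, the real or the imaginary part of $\tilde c-c$ has modulus at least
$|\tilde c-c|/2$. In that part, at least half of the $c_i$ are at least as far from
$c$ as the median is.

\begin{lemma}[Short labels]\label{lem:inner}
Algorithm~\ref{alg:inner} and its sketch form a $(2s,40\zin)$-estimator on
$\F_2^\nu$.
\end{lemma}

\begin{proof}
Suppose that $C_g(z)<|\rho(z)|_\tau$ for some $g$. Then $C_g(z)<\tau$, so none of its
summands is truncated. Thus $|\rho(z)|$ exceeds the total modulus of all other
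entries in the bin $b=gz$. The numbers $(F_g(b)\pm F_{g,j}(b))/2$ are the sums over
the labels in this bin whose $j$th bit is zero and one, respectively. The sum that
contains $z$ has strictly larger modulus, so $z$ is a candidate.

Put $\mu(z)=\frac12|\tilde\rho(z)-\rho(z)|_\tau$. If $z$ is not a candidate, then
$C_g(z)\ge|\rho(z)|_\tau\ge\mu(z)$ for all $g$. If $z$ is a candidate, then
Eq.~\eqref{eq:median} gives $C_g(z)\ge|F_g(gz)-\rho(z)|_\tau\ge\mu(z)$ for at least
half of the maps. Apply Lemma~\ref{lem:noise} with $2s$ in place of $s$, $D_g=0$, and
$\eta=1/2$.
\end{proof}

\begin{lemma}[Long labels]\label{lem:outer}
Algorithm~\ref{alg:outer} and the sketch in Eq.~\eqref{eq:sketch} form an
$(s,\gamma)$-estimator on $\F_2^n$.
\end{lemma}

\begin{proof}
Write $C_y$ for $C_{h_y}$, and define
\[
 D_y(a):=2\max_{y'\sim y}\max_{a'}
 \big|\tilde\rho_{y,y'}(a,a')-\rho_{y,y'}(a,a')\big|_\tau .
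\]
Each vertex has $r$ neighbors, and $\|\rho_{y,y'}\|_\tau\le\|\rho\|_\tau$. By
Lemma~\ref{lem:inner}, the sum of $D_y$ over at most $2s$ names is at most
$80r\zin\|\rho\|_\tau=\zout\|\rho\|_\tau$. Fix $z$, and call a vertex $y$ \emph{clean}
if $C_y(z)+D_y(h_yz)<|\rho(z)|_\tau$.

\emph{Steps from clean vertices are correct.} Let $y$ be clean, $y'\sim y$,
$a=h_yz$, and $a^\star=h_{y'}z$. Both $C_y(z)$ and $D_y(a)$ are less than $\tau$, so
no truncation occurs in them. For $a'\ne a^\star$, the bins $(a,a^\star)$ and
$(a,a')$ contain disjoint sets of labels, all named $a$ at $y$. Hence
\[
 |\tilde\rho_{y,y'}(a,a^\star)|-|\tilde\rho_{y,y'}(a,a')|
 \ge|\rho(z)|-C_y(z)-D_y(a)>0 .
\]
It follows that $\tilde\rho_{y,y'}(a,a^\star)\ne0$ and
$\mathrm{next}_{y,y'}(h_yz)=h_{y'}z$.

\emph{Labels with few unclean vertices are found.} Suppose that the fraction of
unclean vertices is less than $1/(4r)$. Choose $o$ and $y$ independently and
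uniformly. Every step of the path from $o$ to $y$ leaves from one of the vertices
\[
 (y_1,\dots,y_i,o_{i+1},\dots,o_r),\qquad 0\le i<r .
\]
Each of these $r$ vertices is uniform, so all are clean with probability greater
than $3/4$. Fix an $o$ for which this holds for more than $3q/4$ values of $y$. Then
$o$ is clean, so the algorithm tries the start $a_o=h_oz$. It obtains $a_y=h_yz$ for
more than $3q/4$ values of $y$. Since $\bar n\le q/2$, the polynomial in step~2(b) is
unique and equals $z(Y)$. Thus $z$ is a candidate.

\emph{Error bound.} Put $\mu(z)=\frac12|\tilde\rho(z)-\rho(z)|_\tau$. If $z$ is not a
candidate, then at least a $1/(4r)$ fraction of the vertices satisfy
$C_y(z)+D_y(h_yz)\ge|\rho(z)|_\tau\ge\mu(z)$. If $z$ is a candidate, then
Eq.~\eqref{eq:median} shows that at least half of them satisfy
\[
 C_y(z)+D_y(h_yz)\ge\big|\tilde\rho_{y,y^+}(h_{y,y^+}z)-\rho(z)\big|_\tau\ge\mu(z).
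\]
Lemma~\ref{lem:noise} with $\eta=1/(4r)$ now gives
$\|\tilde\rho-\rho\|_{\tau,s}\le80r\zout\|\rho\|_\tau=\gamma\|\rho\|_\tau$.
\end{proof}

\subsection{The full algorithms}

\begin{lemma}[Correctness of Algorithm~\ref{alg:main}]\label{lem:main}
For every $M$, the output satisfies
$\|\alpha-\hat\alpha\|_1\le(1+\varepsilon)\sigma_k(\alpha)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma_k(\alpha)$ and fix $\tau>0$. A slice $x\notin\mathcal X$ has zero
sketch throughout. The decoder maps the zero sketch to zero, by
Definition~\ref{def:estimator} applied to the zero vector. Skipping such a slice is
therefore the same as decoding it.

Consider one round, with residual $\rho=\beta-\hat\beta$ and error
$\Delta=\tilde\rho-\rho$. Summing Lemma~\ref{lem:outer} over all slices gives
$\|\Delta\|_{\tau,2k}\le\gamma\|\rho\|_\tau$. Let $S$ and $T$ index the $k$ largest
entries of $\hat\beta+\tilde\rho=\beta+\Delta$ and of $\beta$, respectively. The sum
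of $|\beta+\Delta|_\tau$ over $T\setminus S$ is at most its sum over $S\setminus T$,
so
\[
 \sum_{T\setminus S}|\beta|_\tau-\sum_{S\setminus T}|\beta|_\tau
 \le\sum_{S\triangle T}|\Delta|_\tau .
\]
The next residual $\rho'$ therefore satisfies
\[
 \|\rho'\|_\tau=\sum_S|\Delta|_\tau+\sum_{S^c}|\beta|_\tau
 \le\sigma+2\|\Delta\|_{\tau,2k}\le\sigma+\frac\varepsilon4\|\rho\|_\tau .
\]

Truncation bounds the initial residual by $\|\beta\|_\tau\le\sigma+k\tau$, however
large the coefficients are. Also $(\varepsilon/4)^Ik\le\varepsilon/16$ and
$(1-\varepsilon/4)^{-1}\le1+\varepsilon/3$. After $I$ rounds, we get
\begin{equation}\label{eq:final}
 \|\beta-\hat\beta\|_\tau\le\Big(1+\frac\varepsilon3\Big)\sigma+\frac{\varepsilon\tau}{16}.
\end{equation}
The algorithm does not depend on $\tau$, so this holds for every $\tau>0$. If
$\tau>2\sigma$, the right side is less than $\tau$. No entry on the left is then
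truncated, and the left side equals $\|\beta-\hat\beta\|_1$. Letting $\tau$ decrease
to $2\sigma$ gives
$\|\beta-\hat\beta\|_1\le(1+\varepsilon/3+\varepsilon/8)\sigma\le(1+\varepsilon)\sigma$.
This includes the case $\sigma=0$.
\end{proof}

\begin{lemma}[Correctness of Algorithm~\ref{alg:rand}]\label{lem:rand}
If $M$ has at most $k$ terms, the output is exact with probability at least
$1-\delta$.
\end{lemma}

\begin{proof}
The case $Q^\star=N$ is immediate. Otherwise, suppose that round $j$ starts with
$P\le\kappa$ nonzero residual entries. If $P=0$, nothing changes. Two labels in one
slice collide with probability at most $2^{-d}$, and they never collide if $d=n$.
The expected number of entries that share a bin is thus at most $P/16$. By Markov's
inequality, each draw gives at least $7P/8$ nonzero bins with probability at least
$1/2$. The chosen $R$ does so except with probability $2^{-T_j}\le\delta2^{-j-1}$.
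It has at most $P$ nonzero bins, so the algorithm does not return \texttt{Fail}.

For such an $R$, at least $7P/8$ bins are occupied. Hence at most $P/8$ bins hold
more than one entry, and together they hold at most $P/4$ entries. Every other entry
is removed exactly, while each shared bin creates at most one new entry. The next
residual has at most $3P/8\le\kappa/2$ entries. In the last round $\kappa<2$, so the
final residual is zero. The failure probabilities sum to at most $\delta$.
\end{proof}

\section{Query complexity}\label{app:queries}

\begin{lemma}[Upper bounds]\label{lem:queries}
Algorithm~\ref{alg:main} makes at most $nkW$ queries, and Algorithm~\ref{alg:rand}
makes $O(Q^\star)$ queries.
\end{lemma}

\begin{proof}
Minimality of $r$ gives $r=O(\log(\bar nm/\gamma))$ and $q=O(r\bar nm/\gamma)$. Thus
$m$, $r$, $\nu$, and $1/\zin$ are $\Lambda^{O(1)}$, and $q\le n\Lambda^{O(1)}$. By
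Lemma~\ref{lem:family}, $\mathcal G$ has at most $W$ maps, each with
$B\le k\Lambda^{O(1)}$ bins. By Eqs.~\eqref{eq:fold} and~\eqref{eq:sketch}, the number
of rows is at most
\[
 qr\,|\mathcal G|\,(\nu+1)\,B\le nkW .
\]

In round $j$ of Algorithm~\ref{alg:rand}, we have $2^d\le32\kappa$ and
$n-d\le\log(N/\kappa)$. The number of queries in that round is at most
\[
 2^d(T_j+n-d)\le32k\,2^{-j}\Big(\log\frac N{k\delta}+2j+2\Big).
\]
The sum over $j$ is $O(k\log(2N/(k\delta)))$.
\end{proof}

\begin{lemma}[Lower bound]\label{lem:lower}
Let $2\le k\le N$ and $2^{-n}\le\delta\le1/3$. Suppose that an algorithm makes at most
$Q$ queries and decomposes each diagonal $0/1$ matrix with at most $k$ terms with
probability at least $1-\delta$. Then $Q\ge Q^\star/46$.
\end{lemma}

\begin{proof}
We may assume $Q\le N/2$. Let $K=2^{\lfloor\log k\rfloor}$ and $d=n-\log K$. For a
$d$-dimensional affine subspace $A\subseteq\F_2^n$, the matrix
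$M_A=\sum_{v\in A}|v\rangle\langle v|$ has exactly $K$ Pauli terms. A query reveals
only whether $v\in A$. We prove two inequalities and combine them.

\emph{Identifying $A$.} There are at least $K^{d+1}$ choices of $A$, since they
include the graphs of all affine maps $\F_2^d\to\F_2^{n-d}$. Fix the coins of the
algorithm so that it is correct for at least $2/3$ of all choices. Call a query
\emph{new} if it lies in $A$ but outside the affine hull of the earlier queries that
lay in $A$. At most $d+1$ queries are new.

The times of the new queries determine the whole transcript. Indeed, any other
query has answer one exactly when it lies in the current affine hull. Different
correct outputs need different transcripts, so
\[
 \frac23K^{d+1}\le\sum_{i\le d+1}\binom Qi
 \le\Big(\frac K2\Big)^{d+1}\Big(1+\frac2K\Big)^{Q},
\]
where the last step uses $K\ge2$. Thus $e^{2Q/K}\ge(4/3)^{d+1}$. Since
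$\ln(4/3)>2/7$, we obtain
\begin{equation}\label{eq:lower1}
 7Q/K\ge d+1 .
\end{equation}

\emph{Distinguishing $M_A$ from zero.} Fix a set $U$ of at most $Q$ rows. Choose
$v_0,v_1,\dots,v_d$ independently and uniformly, and let $p_i$ be the probability
that $v_0+\mathrm{span}(v_1,\dots,v_i)$ avoids $U$. Given $v_1,\dots,v_i$, the cosets
of their span through $v_0$ and through $v_0+v_{i+1}$ are independent and uniform.
Jensen's inequality gives $p_{i+1}\ge p_i^2$. As $1-u\ge4^{-u}$ for $0\le u\le1/2$,
\[
 p_d\ge(1-Q/N)^{2^d}\ge4^{-Q/K}.
\]
The vectors $v_1,\dots,v_d$ are linearly dependent with probability at most
$2^d/N\le2^d\delta$. Conditioned on their independence, the affine subspace is
uniform. So a uniform $A$ avoids $U$ with probability at least $4^{-Q/K}-2^d\delta$.

Now run the algorithm on the zero matrix, and let $U$ be the set of rows it queries.
It outputs zero with probability at least $1-\delta$. With the same coins, it gives
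the same output on $M_A$ whenever $A$ avoids $U$. Hence
$\delta\ge(1-\delta)(4^{-Q/K}-2^d\delta)$, which implies $4^{-Q/K}\le2^{d+2}\delta$.
That is,
\begin{equation}\label{eq:lower2}
 2Q/K\ge\log(1/\delta)-d-2 .
\end{equation}

Adding three times Eq.~\eqref{eq:lower1} to Eq.~\eqref{eq:lower2} gives
\[
 23Q/K\ge\log(1/\delta)+d+1\ge\log\frac{2N}{k\delta}.
\]
The claim follows because $K>k/2$.
\end{proof}

\section{Time complexity}\label{app:time}

We store sparse vectors in binary tries, so a lookup takes time linear in the length
of the label. Evaluating a polynomial of degree less than $q$ on all of $\F_q$, and
decoding a Reed--Solomon code of length $q$ up to half its distance, both take
deterministic time $q(\log q)^{O(1)}$~\cite{gg,gao}.

\begin{lemma}[Runtime]\label{lem:time}
Algorithm~\ref{alg:main} runs in time $(1+|\mathcal X|)n^2kW$, and
Algorithm~\ref{alg:rand} runs in time $O(nkQ^\star)$.
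\end{lemma}

\begin{proof}
\emph{Setup.} The field $\F_q$ and a generator $\xi$ can be found by search in time
$q(\log q)^{O(1)}\le nW$, and $\mathcal G$ is listed in time $W$. For one string $z$,
all names $h_yz$ are obtained from $m$ squarings modulo $E$ and $m$ multipoint
evaluations, in time $nW$. Applying this to the unit vectors gives the matrices of
all $h_y$ in time $n^2W$. Each row index then costs $nW$, so the row set costs
$n^2kW$.

\emph{Sketches.} Each of the $nkW$ rows has at most $|\mathcal X|$ nonzero entries.
Sorting them into slices and evaluating Eq.~\eqref{eq:fold} by fast transforms takes
time $(1+|\mathcal X|)n^2kW$. In each round, a term of $\hat\beta$ changes one bin in
each of $nW$ folds, so subtracting the sketch of $\hat\beta$ costs $nkW$.

\emph{Decoding one slice.} Algorithm~\ref{alg:inner} has at most $kW$ candidates and
spends time $W$ on each. Step~1 of Algorithm~\ref{alg:outer} therefore costs $nkW$.
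The maps $\mathrm{next}$ are stored only at names that occur in a nonzero entry,
since they equal zero elsewhere. There are at most $nkW$ starts $(o,a_o)$. The paths
from $o$ form a tree with $q-1$ edges, so each start needs $q-1$ lookups and one
Reed--Solomon decoding. It yields at most one candidate, whose names and median cost
$nW$. The total is $n^2kW$.

Thresholding handles at most $k+|\mathcal X|nkW$ entries, with labels of $2n$ bits.
There are $I\le W$ rounds, which proves the first bound.

In Algorithm~\ref{alg:rand}, at most $k$ slices occur, and $\hat\beta$ has at most
$\sum_jk/2^j\le2k$ terms. Reading a row and subtracting $\hat\beta$ from it costs
$O(nk)$. The transforms cost $O(dk)$ per query, and row indices cost $O(n)$ each in
Gray-code order. Drawing a matrix costs $O(nd)$ and step~3 costs $O(ndk)$; both are
at most $O(nk)$ times the $2^d$ queries of one fold. The cost is thus $O(nk)$ per
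query. The same holds when all rows are read.
\end{proof}

\section{Overall guarantee}\label{app:overall}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
The rows specified by Eq.~\eqref{eq:sketch} depend only on $n$, $k$, and
$\varepsilon$. Lemmas~\ref{lem:main}, \ref{lem:queries}, and~\ref{lem:time} give the
error, query, and time bounds. If $M$ has at most $k$ terms, take $\varepsilon=1$ and
use $\sigma_k(\alpha)=0$ and $|\mathcal X|\le k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (i), apply Theorem~\ref{thm:det} to the diagonal matrix with entries $f(v)$, for
which $|\mathcal X|\le1$. For (ii), apply (i) with $k=p$ and $\varepsilon=1$ to each
function $v\mapsto M_{v,v+x}$. All these runs use the same rows. A slice that vanishes
on those rows is decoded as zero and hence is zero, so only the slices in
$\mathcal X$ need to be processed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
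Part (i) follows from Lemmas~\ref{lem:rand}, \ref{lem:queries}, and~\ref{lem:time},
and part (ii) is Lemma~\ref{lem:lower}. For $n\ge2$, a deterministic algorithm meets
the hypothesis of (ii) with $\delta=2^{-n}$, and then $Q^\star\ge\min\{N,nk\}$.
\end{proof}

\end{document}
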